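\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\gL}{\mathcal L}
\newcommand{\gR}{\mathcal R}
\newcommand{\gD}{\mathcal D}
\newcommand{\act}[2]{{}^{#1}\!#2}

\begin{document}

\title[Embedding $E$-solid locally inverse semigroups]
{A short proof of the embedding theorem for $E$-solid locally inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'ek\'any, Szendrei and Szittyai proved that if $S$ is an $E$-solid locally
inverse semigroup and $\rho$ is an inverse semigroup congruence on $S$ with
completely simple idempotent classes, then $(S,\rho)$ embeds in a
$\lambda$-semidirect product of a completely simple semigroup by $S/\rho$.
We give a short proof by writing the embedding down explicitly. It uses only
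Rees coordinates and the natural partial order. The method also preserves
finiteness, and a variant controls the subgroups of the completely simple factor.
\end{abstract}

\maketitle

\section{Introduction}

A regular semigroup $S$ is \emph{locally inverse} if $iSi$ is an inverse
semigroup for every idempotent $i$. It is \emph{$E$-solid} if its idempotents
generate a completely regular semigroup.

Let an inverse semigroup $T$ act on the left on a semigroup $K$ by
endomorphisms $f\mapsto\act tf$. Billhardt's \emph{$\lambda$-semidirect
product} \cite{B} is the semigroup
\[
K*_\lambda T=\{(f,t)\in K\times T:\act{tt^{-1}}f=f\},\qquad
(f,t)(g,u)=\bigl(\act{(tu)(tu)^{-1}}f\cdot\act tg,\ tu\bigr).
\]
We give a new proof of the following theorem.

\begin{theorem}[{D\'ek\'any, Szendrei and Szittyai \cite[Theorem 3.1]{DSS}}]
\label{A}
Let $S$ be an $E$-solid locally inverse semigroup. Let $\rho$ be a congruence
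on $S$ such that $T=S/\rho$ is inverse and the idempotent $\rho$-classes are
completely simple. Then there are a completely simple semigroup $K$, an action
of $T$ on $K$, and an injective homomorphism
\[
\psi\colon S\to K*_\lambda T\qquad\text{of the form}\qquad
\psi(s)=(f_s,\,s\rho).
\]
\end{theorem}

The second component of $\psi$ induces $\rho$, so $\psi$ is an embedding of
extensions in the sense of \cite{DSS}. As shown there, it follows that the
$E$-solid locally inverse semigroups are, up to isomorphism, the regular
subsemigroups of $\lambda$-semidirect products of completely simple semigroups
by inverse semigroups.

\subsection*{Previous work}
When $S$ is inverse, Billhardt and Szittyai \cite{BS} showed that $K$ can be
taken to be a group in the variety generated by the idempotent $\rho$-classes.
Related wreath product embeddings of inverse semigroups are due to Houghton
\cite{Hou}, Billhardt \cite{B} and Szendrei \cite{Sz}. When $T$ is a group,
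D\'ek\'any \cite{D} obtained an embedding in which the maximal subgroups of
$K$ are direct powers of those of the kernel of $\rho$.

The only earlier proof of Theorem~\ref{A} known to me is the original one. It
uses the canonical embedding technique of Ku\v ril and Szendrei \cite{KS} and
Auinger's description of bifree completely simple semigroups. These define $K$
by generators and relations, and the difficulty is then to show that the
canonical map is injective. This is done in \cite[Section 5]{DSS} by
introducing recursively defined sets of bracketed words and following an
invariant through each kind of rewriting step, in a long case analysis.

\subsection*{What is new}
We take $K$ to be a direct power of an explicit Rees matrix semigroup and
define $\psi$ by a formula. Injectivity is then immediate, and the
homomorphism property is one computation in $T$. No free objects,
presentations or words occur. The whole proof is Section~\ref{proof}. It uses
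only the textbook facts in Section~\ref{facts}, and no result of \cite{DSS}
or \cite{KS}.

The method also gives the following strengthening. It is proved in
Section~\ref{refine} and is not needed for Theorem~\ref{A}.

\begin{theorem}\label{B}
In Theorem~\ref{A}, one can choose $K$ so that its maximal subgroups are direct
products of copies of maximal subgroups of idempotent $\rho$-classes, and so
that $K$ is finite if $S$ is finite.
\end{theorem}

Problem 6.1 of \cite{DSS} asks for which varieties $\mathcal V$ of completely
simple semigroups one can take $K\in\mathcal V$ whenever the idempotent
$\rho$-classes lie in $\mathcal V$. Theorem~\ref{B} gives a partial answer:
this is possible when $\mathcal V$ consists of all completely simple semigroups
whose subgroups lie in a given variety of groups.

\subsection*{Sources of the ideas}
Lemma~\ref{restrict} is equivalent to \cite[Lemma 4.1]{DSS}; we prove it
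directly. The idea of moving elements down in the natural order also appears in
\cite{DSS}, as the passage to ``stable arrows''. Lemma~\ref{rees} uses the
Rees coordinates of a regular $\gD$-class due to Miller and Clifford \cite{MC},
with the zeros of the sandwich matrix replaced by $1$. The formula for $\psi$
is in the Kaloujnine--Krasner tradition, like those in \cite{B,Hou}.

\section{Standard facts}\label{facts}

All of the following can be found in \cite{H}. We write $L_a$, $R_a$, $H_a$
for the Green's classes of $a$.

\begin{itemize}
\item[(F1)] (Rees.) The completely simple semigroups are, up to isomorphism,
the semigroups $\mathcal M(G;I,\Lambda;P)=I\times G\times\Lambda$ with product
$(i,g,\lambda)(j,h,\mu)=(i,gp_{\lambda j}h,\mu)$. Here $G$ is any group and $P$
is any $\Lambda\times I$ matrix over $G$. Hence, in a completely simple
semigroup, every $\gL$-class meets every $\gR$-class in a group, and commuting
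idempotents are equal. Direct powers of a completely simple semigroup are
completely simple.

\item[(F2)] (Green; Miller and Clifford.) In any semigroup, if $i$ is
idempotent, $r\in L_i$ and $q\in R_i$, then $g\mapsto rgq$ is a bijection from
the group $H_i$ onto $R_r\cap L_q$. If $L_a\cap R_b$ contains an idempotent,
then $ab\in R_a\cap L_b$.

\item[(F3)] (Nambooripad \cite{N}.) The natural partial order on a regular
semigroup is given by: $a\le s$ if and only if $a=hs=sk$ for some idempotents
$h,k$. In a locally inverse semigroup it is compatible with multiplication.
\end{itemize}

\section{Proof of Theorem~\ref{A}}\label{proof}

Write $\bar s=s\rho$, and let $E$ be the semilattice of idempotents of $T$.
If $s'$ is an inverse of $s$, then $\overline{s'}=\bar s^{-1}$.

\begin{lemma}\label{restrict}
For $s\in S$ and $e\in E$ there is exactly one element $s_e\le s$ with
$\overline{s_e}=e\bar s$.
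\end{lemma}

\begin{proof}
Fix an inverse $s'$ of $s$ and put $i=ss'$.

\emph{Existence.} Choose $c\in S$ with $\bar c=e$. The element $ici$ belongs
to the completely simple class $e\bar s\bar s^{-1}$, so it lies in a subgroup
of that class. The identity $h$ of this subgroup is a left and a right multiple
of $ici$, so $ih=h=hi$. Hence $s'hs$ is idempotent and $hs=s(s'hs)$. Thus
$hs\le s$, and $\overline{hs}=e\bar s$.

\emph{Uniqueness.} Suppose that $a=hs=sk$ for some idempotents $h,k$, and that
$\bar a=e\bar s$. Then $ia=a=as's$ and $as'a=hss'sk=a$. So $as'$ is an
idempotent of $iSi$ lying in the class $e\bar s\bar s^{-1}$. Any two such
idempotents commute, since $iSi$ is inverse, and so they are equal by (F1).
This determines $as'$, and therefore $a=(as')s$.
\end{proof}

\begin{lemma}\label{rees}
For every regular semigroup $U$ there are a completely simple semigroup $C$
and an injective map $\phi\colon U\to C$ such that $\phi(ab)=\phi(a)\phi(b)$
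whenever $L_a\cap R_b$ contains an idempotent.
\end{lemma}

\begin{proof}
In each $\gD$-class $D$ choose an idempotent $i$ and put $G_D=H_i$. For every
$\gR$-class $R$ and every $\gL$-class $L$ in $D$, choose $r_R\in R\cap L_i$ and
$q_L\in L\cap R_i$. By (F2), each $a\in R\cap L$ can be written uniquely as
\[
a=r_R\,g_a\,q_L\qquad\text{with } g_a\in G_D .
\]
Also by (F2), $q_Lr_R\in G_D$ if $L\cap R$ contains an idempotent.

Regard each $G_D$ as a subgroup of the direct product $G=\prod_D G_D$. Let
\[
C=\mathcal M(G;\,U/\gR,\,U/\gL;\,P),\qquad
p_{L,R}=\begin{cases}
q_Lr_R&\text{if $L\cap R$ contains an idempotent,}\\
1&\text{otherwise.}
\end{cases}
\]
The map $\phi(a)=(R_a,g_a,L_a)$ is injective. If $L_a\cap R_b$ contains an
idempotent, then $a$ and $b$ lie in the same $\gD$-class $D$, and
\[
ab=r_{R_a}\,(g_a\,p_{L_a,R_b}\,g_b)\,q_{L_b},
\]
where the middle factor lies in $G_D$. Hence
$\phi(ab)=(R_a,\,g_a\,p_{L_a,R_b}\,g_b,\,L_b)=\phi(a)\phi(b)$.
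\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $\phi\colon S\to C$ from Lemma~\ref{rees}. For $c,d\in S$,
\begin{equation}\label{mult}
\bar c^{-1}\bar c=\bar d\,\bar d^{-1}
\quad\text{implies}\quad \phi(cd)=\phi(c)\phi(d).
\end{equation}
Indeed, if $c',d'$ are inverses of $c,d$, then $c'c$ and $dd'$ lie in the same
completely simple $\rho$-class. So $L_c\cap R_d=L_{c'c}\cap R_{dd'}$ contains
an idempotent by (F1).

Let $K=C^E$ be the completely simple semigroup of all maps $E\to C$ under
pointwise multiplication. The rule
\[
(\act tf)(e)=f(t^{-1}et)
\]
defines a left action of $T$ on $K$ by endomorphisms. Put
\[
\boxed{\ \psi(s)=(f_s,\bar s),\qquad\text{where}\quad f_s(e)=\phi(s_e).\ }
\]

\emph{The map $\psi$ takes values in $K*_\lambda T$.} For $j\in E$ we have
$(\act jf)(e)=f(ej)$. If $j=\bar s\bar s^{-1}$, then $ej\bar s=e\bar s$, so
$s_{ej}=s_e$. Hence $\act j{f_s}=f_s$.

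\emph{It is injective.} We have $s_{\bar s\bar s^{-1}}=s$, so
$f_s(\bar s\bar s^{-1})=\phi(s)$. Thus $\psi(s)$ determines $\phi(s)$, and
hence $s$.

\emph{It is a homomorphism.} Let $a,b\in S$ and $e\in E$. Put $t=\bar a$,
$u=\bar b$, $j=(tu)(tu)^{-1}$, and
\[
c=a_{ej},\qquad d=b_{t^{-1}et}.
\]
Since idempotents of $T$ commute, we have $\bar c=etuu^{-1}$ and
$\bar d=t^{-1}etu$, and therefore
\[
\bar c^{-1}\bar c=(t^{-1}et)(uu^{-1})=\bar d\,\bar d^{-1},
\qquad \bar c\,\bar d=etu .
\]
Moreover $cd\le ab$ by (F3). The uniqueness in Lemma~\ref{restrict} now gives
\begin{equation}\label{cocycle}
(ab)_e=cd=a_{ej}\,b_{t^{-1}et}.
\end{equation}
By \eqref{mult},
\[
f_{ab}(e)=\phi(cd)=\phi(c)\phi(d)=f_a(ej)\,f_b(t^{-1}et).
\]
So $f_{ab}=\act j{f_a}\cdot\act t{f_b}$, which says that
$\psi(ab)=\psi(a)\psi(b)$.
\end{proof}

\begin{remark}
The compatibility quoted in (F3) is itself elementary; here is a proof. Let
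$a\le s$ and $c\in S$. Let $s'$ and $z$ be inverses of $s$ and $sc$, and put
$i=ss'$. As in the proof of Lemma~\ref{restrict}, $h=as'$ is an idempotent of
$iSi$ with $a=hs$. The element $g=sczi$ is also an idempotent of $iSi$, and
$gsc=sc$. Hence
\[
ac=hsc=hgsc=ghsc=sc\,k,\qquad\text{where } k=zhsc .
\]
Since $k^2=zh(sc\,k)=zh(hsc)=k$, we get $ac\le sc$. Dually, $ca\le cs$.
\end{remark}

\section{Proof of Theorem~\ref{B}}\label{refine}

The semigroup $C$ built in Lemma~\ref{rees} is finite when $U$ is finite, and
its structure group $G$ is a direct product of maximal subgroups of $U$. In
particular, the proof above already preserves finiteness. To control the
subgroups, we apply the lemma not to $S$ but to
\[
U=\{(x,a,y)\in T\times S\times T:\ xx^{-1}=yy^{-1},\ \bar a=x^{-1}y\}\cup\{0\},
\]
where $(x,a,y)(y,b,z)=(x,ab,z)$ and all other products are $0$. (The nonzero
elements of $U$ are the stable arrows of \cite{DSS}.) The set $U$ is closed
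under this associative product, since $x^{-1}yy^{-1}z=x^{-1}z$. It is regular,
since $(y,a',x)$ is an inverse of $(x,a,y)$ whenever $a'$ is an inverse of $a$.

For $x\in T$, the triples $(x,a,x)\in U$ form a semigroup $U_x$ isomorphic to
the idempotent $\rho$-class $x^{-1}x$. Every subgroup of $U$ other than $\{0\}$
lies in some $U_x$. So Lemma~\ref{rees} gives an injective map
$\phi\colon U\to C$, where the structure group $G$ of $C$ is a direct product
of copies of maximal subgroups of idempotent $\rho$-classes.

Suppose that $\alpha,\beta\in U$ and $\alpha\beta\ne0$, and let
$\alpha',\beta'$ be inverses of $\alpha,\beta$. Then $\alpha'\alpha$ and
$\beta\beta'$ lie in the same completely simple semigroup $U_y$. As in
\eqref{mult}, it follows that $\phi(\alpha\beta)=\phi(\alpha)\phi(\beta)$.

Let $K=C^T$, with the action $(\act tf)(x)=f(xt)$. Its maximal subgroups are
isomorphic to $G^T$, and it is finite if $S$ is. For $x\in T$ and $s\in S$ put
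\[
[x,s]=(x\bar s\bar s^{-1},\ s_{x^{-1}x},\ x\bar s),\qquad
f_s(x)=\phi([x,s]),\qquad \psi(s)=(f_s,\bar s).
\]
The triple $[x,s]$ lies in $U$, because its outer entries are $\gR$-related and
$(x\bar s\bar s^{-1})^{-1}x\bar s=x^{-1}x\bar s$.

Since $[x\bar s\bar s^{-1},s]=[x,s]$, the map $\psi$ takes values in
$K*_\lambda T$. Since the middle entry of $[\bar s\bar s^{-1},s]$ is $s$, it is
injective. Finally, let $a,b,t,u,j$ be as in \eqref{cocycle}, and put
$e=x^{-1}x$. Then
\[
[xj,a]\,[xt,b]
=(xj,\ a_{ej},\ xtuu^{-1})\,(xtuu^{-1},\ b_{t^{-1}et},\ xtu)
=(xj,\ (ab)_e,\ xtu)=[x,ab].
\]
Applying $\phi$ gives $\act j{f_a}\cdot\act t{f_b}=f_{ab}$, so $\psi$ is a
homomorphism.\qed

\end{document}
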